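# Chaos and universal dynamics from the Jacobian of a generalized model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized models provide the Jacobian of a steady state without fixing functional forms. Their bifurcations of codimension two have long served as indicators of chaos. We replace this indicator by a theorem. Suppose that $d\ge3$ simple eigenvalues lie on the imaginary axis, and that one process with two arguments passes a finite test on eigenvalue sensitivities. Then a change in the form of this process alone yields a return map that approximates any prescribed orientation-preserving diffeomorphism in $d-1$ dimensions. The change preserves the Jacobian and alters the local exponents arbitrarily little. Hyperbolic chaos therefore occurs for a $C^1$-open and dense set of functional forms. For $d\le2$, small changes cannot create chaos near the steady state. We apply these results to a model of dynastic cycles and to food chains of arbitrary length, where $d\ge3$ is necessary and sufficient.

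## I. Introduction

In ecology, biochemistry and the social sciences, a modeler often knows which processes act on a variable but not which functions describe them. This matters, because similar functions can produce different dynamics [1,2]. Gross and Feudel [3] showed how to study all choices at once. After normalization, the Jacobian of a steady state depends only on scale parameters, which measure fluxes, and exponent parameters, which measure elasticities.

Their most far-reaching conclusions concern global dynamics. From Gavrilov-Guckenheimer (zero-Hopf) and double Hopf points they infer that complex dynamics exist generically in a class of models [3,4]. This inference leaves two gaps. First, the unfolding of such a point depends on higher derivatives [5], which the generalized parameters do not determine. Second, genericity among all vector fields need not carry over to vector fields with a prescribed structure. Later work put the local theory on a rigorous footing [6] and, for reaction networks, gave structural conditions for instability and oscillation [7,8].

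Rigorous results on chaos near steady states produce Shilnikov orbits in unfoldings of nilpotent or zero-Hopf singularities [9,10], also in diffusively coupled networks [11]. They require conditions on the nonlinear terms. Another line of work shows that maps close to the identity can contain arbitrary dynamics [12–15], but it allows unrestricted perturbations. Arbitrary dynamics have also been realized in special classes of equations, by adding species or bodies [16,17] or by using the infinite-dimensional family of steady Euler flows [18].

In this paper the variables, the structure and the Jacobian stay fixed, and only one scalar function of two arguments is changed. We show that this suffices to produce every robust behavior of an orientation-preserving return map in dimension $d-1$. Here $d$ is the number of *critical* eigenvalues, that is, eigenvalues on the imaginary axis. The hypotheses involve only generalized parameters. By chaos we mean a compact invariant set with positive topological entropy.

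We introduce the relevant quantities with a socio-economic example in Sec. II. The general criterion is formulated in Sec. III and applied to food chains in Sec. IV. The main construction is carried out in the Appendix.

## II. A generalized model of dynastic cycles

### A. Formulation of the model

The normalized model of farmers $x$, bandits $y$ and rulers $z$ in Ref. [3] is

$$
\begin{aligned}
\dot x&=\alpha_x\,[s(x)-\beta_xc(x,y)-\tilde\beta_xt(x,z)],\\
\dot y&=\alpha_y\,[c(x,y)-\beta_yl(y,z)-\tilde\beta_ym(y)],\\
\dot z&=\alpha_z\,[c(x,y)-r(z)].
\end{aligned}\tag{1}
$$

Here $\tilde\beta=1-\beta$, and all variables and functions equal one in the steady state. We call logarithmic derivatives such as $\partial\ln c/\partial\ln x$ *local exponents*. Their steady-state values $s_x,c_x,\ldots$ are the exponent parameters. The Jacobian is

$$
J=\mathrm{diag}(\alpha_x,\alpha_y,\alpha_z)
\begin{pmatrix}
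s_x-\beta_xc_x-\tilde\beta_xt_x&-\beta_xc_y&-\tilde\beta_xt_z\\
c_x&c_y-\beta_yl_y-\tilde\beta_ym_y&-\beta_yl_z\\
c_x&c_y&-r_z
\end{pmatrix}.
$$

We take all parameters positive, with $\beta_x,\beta_y<1$.

### B. Functional forms with the same Jacobian

Let us fix smooth functions, for instance power laws, and replace the crime term by $c(x,y)\,e^{\varphi(\ln x,\ln y)}$. Its local exponents change by $\nabla\varphi$. The model takes the form

$$
\dot{\mathbf x}=G(\mathbf x)+B(\mathbf x)\big(e^{\varphi(h(\mathbf x))}-1\big).\tag{2}
$$

Here $G$ is the original vector field, $B$ collects the terms that contain the chosen process, and $h$ holds the logarithms of its two arguments. Thus $G(\mathbf 1)=0$ and $h(\mathbf 1)=0$. We write

$$J=DG(\mathbf 1),\qquad b=B(\mathbf 1),\qquad C=Dh(\mathbf 1).$$

In the example, $b=(-\alpha_x\beta_x,\alpha_y,\alpha_z)^T$, and $C$ selects the first two coordinates.

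If $\varphi(0)=0$, the scale parameters are unchanged and the Jacobian becomes $J+b\,\nabla\varphi(0)^TC$. If also $\nabla\varphi(0)=0$, the generalized parameters cannot distinguish the two models.

### C. Computation of sensitivities

Let $\lambda_k$ be a simple eigenvalue with left and right eigenvectors satisfying $l_kv_k=1$. Its derivatives with respect to the two exponent parameters of the process form the *sensitivity*

$$\rho_k=(l_kb)\,Cv_k\in\mathbb C^2.\tag{3}$$

We call $\lambda_k$ *steerable* if the two components of $\rho_k$ are linearly independent over the reals. The two exponents can then move it in every direction of the complex plane.

At a Gavrilov-Guckenheimer point of Eq. (1) the characteristic polynomial is $\lambda(\lambda^2+\omega^2)$ with $\omega>0$. The residues of $C(\lambda-J)^{-1}b$ at $0$ and $i\omega$ are

$$\rho_0=\frac{C(J^2+\omega^2)b}{\omega^2},\qquad \rho_1=-\frac{C(J^2+i\omega J)b}{2\omega^2}.\tag{4}$$

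For example, take $\alpha_x=\alpha_y=1$, $\alpha_z=9/16$ and $\beta_x=\beta_y=1/2$. Let $s_x=7/8$, $c_x=1/8$, $l_y=1/2$, and let all other exponents equal one. Then $\operatorname{tr}J=\det J=0$ and $\omega=3/8$. We find

$$\rho_0=\Big(-3,-\frac34\Big),\qquad \rho_1=\Big(\frac{5+5i}{4},\frac{7+i}{8}\Big).\tag{5}$$

Thus $i\omega$ is steerable, $\rho_0\neq0$, and $\rho_0+\rho_1+\bar\rho_1=Cb=(-1/2,1)\ne0$. As we show next, this is all the information that is needed.

## III. A general criterion for chaos

### A. Formulation of the criterion

Consider any model of the form (2) in $N$ variables, with smooth $G$, $B$ and $h$. The arguments of the process may be auxiliary variables, such as the total prey available to a predator. We proceed as follows.

1. Locate a point with $d\ge3$ critical eigenvalues, all of them simple.
2. Choose a process with two arguments and compute its sensitivities.
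3. Check three conditions:
   - **(A)** $\rho_k\neq0$ for every critical eigenvalue, and the sum of these $\rho_k$ is nonzero.
   - **(B)** The critical eigenvalue $i\omega_1$ with the largest imaginary part is steerable.
   - **(C)** If $d\ge4$, there is a steerable eigenvalue $i\omega_2$ with $0<\omega_2<\omega_1$ such that $i(\omega_1-\omega_2)$ is not an eigenvalue.

To state the result, let $F$ be a smooth orientation-preserving embedding of the closed unit ball $D\subset\mathbb R^{d-1}$ into $\mathbb R^{d-1}$. Consider the first-return map to a small transversal piece of a hyperplane, written in affine coordinates as

$$(z_c,z_s,z_u)\mapsto(\bar z_c,\bar z_s,\bar z_u).$$

The dimension of $z_c$ is $d-1$. Those of $z_s$ and $z_u$ are the numbers of stable and unstable eigenvalues of $J$.

We say that the model *realizes $F$ with accuracy $\kappa$ in $C^r$* if a branch of such a map has a cross form

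$$(z_c,z_s,\bar z_u)\mapsto(\bar z_c,\bar z_s,z_u)$$

that is $\kappa$-close in $C^r$ to $(F(z_c),0,0)$ on the product of the unit balls. Without unstable eigenvalues, this simply means that the return map is close to $(F(z_c),0)$.

**Theorem 1.** *Suppose that $J$ has exactly $d\ge3$ critical eigenvalues, that they are simple, and that (A)–(C) hold. For every $F$, every $r\ge1$ and all $\varepsilon,\kappa>0$ there is a smooth $\varphi$ such that:*

1. *$|\nabla\varphi|<\varepsilon$ everywhere, and $\varphi$ is supported in $0<|h|<\varepsilon$;*
2. *Eq. (2) realizes $F$ with accuracy $\kappa$ in $C^r$, along orbits that stay within $\varepsilon$ of the steady state.*

The proof is given in the Appendix. Its idea is that the two arguments trace an ellipse along a small linear oscillation. Position along the ellipse acts as a clock, so the autonomous function $\varphi$ can imitate a periodic feedback. A weak feedback creates an orbit with a very long period, which acts as a slower clock. Many small nonlinear kicks along this orbit then compose to $F$.

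### B. Generic existence of chaos

**Corollary 1.** *Let $\Lambda$ be a compact, locally maximal hyperbolic set of $F$ in the interior of $D$. A model that realizes $F$ accurately enough in $C^1$ has a hyperbolic set on which the return map is conjugate to $F|_\Lambda$. If $\Lambda$ is an attractor and $J$ has no unstable eigenvalue, this set is an attractor.*

*Proof.* Orbits are sequences in which the cross form maps $(z_c^j,z_s^j,z_u^{j+1})$ to $(z_c^{j+1},z_s^{j+1},z_u^j)$. For the limit $(F,0,0)$, the orbits of $\Lambda$ with $z_s=z_u=0$ are solutions. By hyperbolicity, the linearized equations are uniformly invertible on bounded sequences. The usual contraction proof of the persistence of hyperbolic sets [19] therefore applies.

If $z_u$ is absent, a small trapping neighborhood of $\Lambda$ times the $z_s$-ball is trapping. By shadowing, its maximal invariant set is the continuation of $\Lambda$. ∎

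Since $d-1\ge2$, we may take for $\Lambda$ Plykin's hyperbolic strange attractor in the disc [20], with contraction in any further directions. Products give attractors with $\lfloor(d-1)/2\rfloor$ positive Lyapunov exponents. These sets survive small changes of all parameters, so they fill open parameter regions.

Now let $\mathcal F$ be the Banach space of $C^1$ functions $\varphi$ on a closed disc about the origin with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. All its members give the same scale and exponent parameters.

**Corollary 2.** *Under the hypotheses of Theorem 1, the model has a chaotic hyperbolic set for an open and dense set of $\varphi\in\mathcal F$. For a residual set of $\varphi$, it realizes every $F$ with every accuracy in $C^1$, arbitrarily close to the steady state. If $J$ has no unstable eigenvalue, such a model has infinitely many hyperbolic strange attractors.*

*Proof.* Consider those $\varphi$ that realize a given $F$ with error less than $1/j$, at distance less than $1/j$ from the steady state. They form an open set, because transversal return maps depend continuously on the vector field in $C^1$.

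This set is also dense. Smooth $\varphi_0$ are dense in $\mathcal F$, and Theorem 1 applies with the model given by $\varphi_0$ as reference, since $J$, $b$ and $C$ are the same. We intersect over $j$ and a countable dense set of maps $F$, and apply Baire's theorem and Corollary 1. ∎

For the dynastic cycle, Eq. (5) verifies the hypotheses at one point. In fact, *every Gavrilov-Guckenheimer point of Eq. (1) is a limit of points at which Theorem 1 applies to the crime term.*

To see this, solve $\operatorname{tr}J=0$ for $s_x$ and then $\det J=0$ for $t_z$. Both equations are linear, and the coefficient of $t_z$ is a nonzero multiple of $c_x(\beta_yl_y+\tilde\beta_ym_y)>0$. The bifurcation set is thus an open part of the graph of a rational map.

On this graph $Cb\ne0$. By Eq. (4), the remaining conditions are $C(J^2+\omega^2)b\ne0$ and $\det(CJb,CJ^2b)\neq0$. These expressions are rational and do not vanish in our example, so they are nonzero on an open and dense subset. Since $d=N=3$, we obtain strange attractors.

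### C. The role of the critical dimension

The following standard center-manifold estimate [21] shows that the dimensions in Theorem 1 are optimal.

**Theorem 2.** *Let $J$ have $d$ critical eigenvalues, counted with multiplicity. There is an $\varepsilon_0>0$ with the following property. If the Jacobian of a $C^1$ vector field is within $\varepsilon_0$ of $J$ on a convex set $U$, then the flow on any compact invariant subset of $U$ embeds in a Lipschitz flow on $\mathbb R^d$. For $d\le2$ it has zero entropy.*

*Proof.* Let $P$ be the spectral projection onto the critical subspace. The difference $\Delta$ of two orbits in the invariant set is bounded and satisfies $\dot\Delta=(J+E(t))\Delta$ with $\|E\|\le\varepsilon_0$. Choose $a>0$ smaller than $|\mathrm{Re}\,\lambda|$ for all noncritical eigenvalues, and put $\|\Delta\|_a=\sup_te^{-a|t|}|\Delta(t)|$.

We apply variation of constants, starting the critical, stable and unstable parts at $0$, $-\infty$ and $+\infty$ respectively. This gives

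$$\|\Delta\|_a\le K|P\Delta(0)|+K\varepsilon_0\|\Delta\|_a,$$

where $K$ depends only on $J$ and $a$. For $K\varepsilon_0\le1/2$, the projection $P$ therefore has a Lipschitz inverse on the invariant set. The projected vector field is Lipschitz and extends to $\mathbb R^d$.

For $d\le2$, recurrent orbits are stationary or periodic by the Poincaré-Bendixson theorem. The variational principle then gives zero entropy. ∎

## IV. A general food chain model

### A. Formulation of the ecological model

Let us specialize the food web of Ref. [3] to a chain,

$$\dot x_i=\alpha_i\,[f_i-(1-\sigma_i)m_i(x_i)-\sigma_if_{i+1}],\qquad i=1,\ldots,N.\tag{6}$$

Here $f_1(x_1)$ is primary production, $f_i(x_{i-1},x_i)$ is predation for $i\ge2$, and $m_i$ is mortality. We assume $\alpha_i>0$, $\sigma_N=0$, and $0<\sigma_i<1$ for $i<N$.

The exponents of $f_i$ with respect to $x_{i-1}$ and $x_i$ are $\gamma_i$ and $\psi_i$, both positive for $i\ge2$. The exponent of $m_i$ is $\mu_i$. The Jacobian is tridiagonal, with

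$$J_{i,i-1}=\alpha_i\gamma_i,\qquad J_{i,i+1}=-\alpha_i\sigma_i\psi_{i+1},\qquad J_{ii}=\alpha_i[\psi_i-(1-\sigma_i)\mu_i-\sigma_i\gamma_{i+1}].$$

### B. Computation of sensitivities

We choose the process $f_2$. Then $b=(-\alpha_1\sigma_1,\alpha_2,0,\ldots,0)^T$, and $C$ selects the first two coordinates. The first row and column of $J$ determine the second components of the eigenvectors from their first components. For a simple eigenvalue this yields

$$\rho_k=\frac{A_k(\lambda_k-\lambda_*)}{\gamma_2}\Big(1,\ \frac{\lambda_k-J_{11}}{J_{12}}\Big),\qquad \lambda_*=J_{11}+\alpha_1\sigma_1\gamma_2.\tag{7}$$

Here $A_k$ is the product of the first components of $l_k$ and $v_k$. It is nonzero, since an eigenvector with vanishing first component vanishes by recursion. Equation (7) shows that every simple nonreal eigenvalue is steerable.

### C. Chaos in generalized food chains

**Theorem 3.** *Fix the scale and exponent parameters of Eq. (6), and let $d$ count the critical eigenvalues with multiplicity. The following are equivalent:*

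1. *$d\ge3$.*
2. *For every $\varepsilon>0$, some chain with these scale parameters, whose local exponents are everywhere within $\varepsilon$ of the given values, is chaotic within distance $\varepsilon$ of the steady state.*

*If $d\ge3$, such chains realize every $F$ in dimension $d-1$ with every accuracy. They have hyperbolic strange attractors if $J$ has no unstable eigenvalue.*

*Proof.* For small $\varepsilon$, the Jacobian of a chain as in statement 2 is uniformly close to $J$ near the steady state. Theorem 2 therefore excludes $d\le2$.

Let $d\geq 3$. We achieve the hypotheses of Theorem 1 by arbitrarily small changes of the exponent parameters. Let $\chi_i$ be the characteristic polynomial of the block of $J$ with indices $i,\ldots,N$. Then

$$\chi_i=(\lambda-J_{ii})\chi_{i+1}+\pi_i\chi_{i+2},\qquad \pi_i=\alpha_i\alpha_{i+1}\sigma_i\psi_{i+1}\gamma_{i+1}>0,$$

and $A_k=\chi_2(\lambda_k)/\chi_1'(\lambda_k)$ at a simple eigenvalue. The Euclidean algorithm recovers all $J_{ii}$ and $\pi_i$ continuously from the pair $(\chi_1,\chi_2)$. Hence every nearby pair of real monic polynomials is attained by small changes of the $\gamma_i$ and $\mu_i$.

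First, we change $\chi_1$ so that its $d$ critical roots are simple, remain on the imaginary axis, and avoid the resonance in (C). The other roots stay fixed. By Eq. (7), (B) and (C) now hold.

Second, we arrange $\sum A_k\ne0$, where sums run over critical roots. If $d=N$, this sum is one. If $d<N$, we add to $\chi_2$ a small multiple of the real polynomial of degree below $d$ that equals $\chi_1'$ at the critical roots. This shifts the sum.

Third, we vary $\gamma_2$ with $\gamma_2\psi_2$ fixed, adjusting $\mu_1$ and $\mu_2$ to keep the diagonal of $J$ fixed. This moves $\lambda_*$ but not $\lambda_k$ or $A_k$. We can thus ensure $\lambda_*\neq0$ and $\sum A_k(\lambda_k-\lambda_*)\ne0$, which gives (A).

Finally, we apply Theorem 1 and Corollary 1 to the power-law chain with the new exponents. ∎

If all exponents equal one, the power-law chain is the Lotka-Volterra chain without self-limitation. Its Jacobian has zero diagonal and is similar to a real skew-symmetric matrix, so $d=N$. Hence every such chain with $N\ge3$ species and a positive steady state is approximated by chains that realize any prescribed $F$ in dimension $N-1$. These include chains with hyperbolic attractors having $\lfloor(N-1)/2\rfloor$ positive Lyapunov exponents.

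## V. Discussion

We have shown that the generalized parameters alone can certify chaos in a class of models. The certificate uses only critical eigenvalues and their first derivatives. It proves a precise form of the genericity claim of Refs. [3,4] and extends it from the existence of complex dynamics to arbitrary return maps. For food chains the criterion is exact, even at multiple eigenvalues and resonances.

Some condition like (A) is needed in general. Two uncoupled planar oscillators can have a double Hopf point, yet no choice of functional forms makes them chaotic. We have not shown that (A)–(C) are the weakest possible conditions. Processes with a single argument are also outside our scope. This excludes the laser model of Ref. [3], in which only the losses are general.

The results concern classes of models and do not say that a given functional form is chaotic. The perturbations are small in their values and local exponents, but their higher derivatives may be large. The attractors are small and have long return times, and genericity in Corollary 2 is topological rather than probabilistic. For applications, the main consequence is that near these bifurcations no finite precision in the local exponents can rule out chaos.

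## Appendix: Construction of the functional form

Distributing small steps of a map along a long periodic orbit is an idea of Newhouse, Ruelle and Takens [12]; see also Ref. [22]. Generating diffeomorphisms from special flows is familiar from Ref. [14] and from control theory [23]. What is new here is that all steps are executed by one scalar function that sees only two coordinates.

### 1. An associated control system

We rescale time so that $\omega_1=1$ and put $Y(t)=\mathrm{Re}(v_1e^{it})$, where $Jv_1=iv_1$. By (B), $CY(t)$ traces a nondegenerate ellipse. After a linear change of coordinates in the $h$-plane we have

$$CY(t)=e(t):=(\cos t,\sin t)^T.$$

This change preserves (A)–(C) and alters $\varepsilon$ only by a fixed factor. With $c(t)=e(t)^TC$ we have $cY=1$ and $c\dot Y=0$.

Consider the system

$$\dot w=Jw+b\,g(t,c(t)w).\tag{A1}$$

We call a smooth scalar function $g(t,\zeta)$ a *control* and $\sup|\partial_\zeta g|$ its *slope*. Adding a multiple of $\dot Y(t)$ to a solution gives another solution. The map from time $0$ to time $2\pi q$, for an integer $q$, therefore induces a map $\Phi_g^q$ on

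$$V=\mathbb R^N/\mathbb R\dot Y(0)=V_c\oplus E_s\oplus E_u.$$

Here $E_c,E_s,E_u$ are the spectral subspaces of $J$, and $V_c=E_c/\mathbb R\dot Y(0)$ has dimension $d-1$. With $P$ the projection onto $E_c$, we define

$$b(t)=e^{-Jt}Pb\in V_c,\qquad \ell(t)=c(t)e^{Jt}\in V_c^*.$$

**Lemma 1.** *The $b(t)$ span $V_c$, the $\ell(t)$ span $V_c^*$, and $\ell(t)b(t)=e(t)^T\sum\rho_k$ is not identically zero.*

*Proof.* By (A), $l_kb\ne0$ and $Cv_k\ne0$. The first claim follows from $b(t)=\sum e^{-\lambda_kt}(l_kb)v_k$, since the $\lambda_k$ are distinct. The third follows from $\ell(t)b(t)=c(t)Pb$.

Suppose that $w\in E_c$ and $\ell(t)w\equiv0$. Identifying the plane with $\mathbb C$, we have $Ce^{Jt}w=ie^{it}a(t)$ with $a$ real. The left side has frequencies in $[-1,1]$, so $a$ has frequencies in $[-2,0]$. A real function has a symmetric set of frequencies, so $a$ is constant. Then $Ce^{Jt}(w-a\dot Y(0))\equiv0$, and $Cv_k\neq0$ forces $w=a\dot Y(0)$. ∎

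### 2. Maps produced by weak controls

**Lemma 2.** *Every $F$ is a $C^r$ limit on $D$ of compositions of time-one maps of vector fields $z\mapsto b(t)\,g(\ell(t)z)$, with $t$ fixed and $g\in C_c^\infty(\mathbb R)$.*

*Proof.* Let $\mathcal G$ consist of the diffeomorphisms of $V_c$ that are limits of such compositions, with all derivatives on compact sets. Let $\mathcal L$ consist of the smooth, globally Lipschitz fields whose flows lie in $\mathcal G$.

By the Lie-Trotter formula, $\mathcal L$ is a vector space. It is closed under locally smooth convergence to Lipschitz fields, so it contains the linear fields $b(t)\ell(t)$. By the commutator formula for matrix exponentials, its linear fields form a Lie algebra $\mathfrak g$.

Choose $t_0$ with $\ell_0b_0\ne0$, where $b_0=b(t_0)$ and $\ell_0=\ell(t_0)$. Then $E=b_0\ell_0/(\ell_0b_0)\in\mathfrak g$ is a projection. For $Q=b(t)\ell(t)$, the brackets $[E,Q]$ and $[E,[E,Q]]$ are the difference and the sum of $EQ(1-E)$ and $(1-E)QE$. Hence $\mathfrak g$ contains

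$$(\ell_0b(t))\;b_0\,\ell(t)(1-E)\qquad\text{and}\qquad(\ell(t)b_0)\;(1-E)b(t)\,\ell_0 .$$

The scalar factors are analytic and nonzero at $t_0$, so they are nonzero for a dense set of $t$. By Lemma 1, in a basis adapted to $E$, the algebra contains all matrices supported on the first row and column. Their brackets give all matrices. Thus $\mathcal G$ contains every linear map with positive determinant.

Conjugating $b_0\,g(\ell_0z)$ by these maps and rescaling $g$, we obtain all fields $v\,g(lz)$ with $lv\ne0$. Passing to limits, we obtain $v\cos(lz)$ and $v\sin(lz)$ for all vectors $v$ and covectors $l$. By Fourier approximation, $\mathcal L$ contains every compactly supported smooth field.

Finally, $F$ is isotopic to the inclusion of $D$. It is therefore the time-one map of a compactly supported time-dependent field. We approximate this field by one that is piecewise constant in time. ∎

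**Lemma 3.** *For all $F,r,\kappa,\varepsilon$ there are arbitrarily large primes $q$ and controls $g$ of slope below $\varepsilon$ such that $\Phi_g^q$ has a cross form $\kappa$-close in $C^r$ to $(F,0,0)$.*

*Proof.* The closure of the operators $R(t)=e^{Jt}|_{E_c}$ is a torus $\mathbb T$, and $b(t)$ and $\ell(t)$ are continuous functions of $R(t)$. Along a subsequence of primes, $R(2\pi q)$ converges to some $L$. This map fixes $\dot Y(0)$ and has determinant one, so it preserves orientation on $V_c$.

By Lemma 2, we approximate $L^{-1}F$ by the composed time-one maps of fields $X_j=b(t_j)g_j(\ell(t_j)z)$, $j=1,\ldots,n$. Choose smooth weights $W_j\ge0$ on $\mathbb T$ with mean one, concentrated near $R(t_j)$. By equidistribution, $W_j(R(t))\,b(t)g_j(\ell(t)z)$ has a time average $\bar X_j$, uniformly in the starting time. For sufficiently concentrated weights, $\bar X_j$ is as close to $X_j$ as we wish in $C^r$ on compact sets.

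Put $T=2\pi q$ and

$$g(t,\zeta)=\frac1T\sum_{j=1}^n\eta_j(t/T)\,W_j(R(t))\,g_j(\zeta),$$

where $\eta_j$ is smooth, supported in $((j-1)/n,j/n)$, and has integral one. The control and all its $\zeta$-derivatives are $O(1/T)$.

We prescribe $w_c(0)$, $w_s(0)$ and $w_u(T)$ in a bounded set. We write Eq. (A1) as an integral equation, integrating the critical and stable parts from $0$ and the unstable part from $T$. The forward kernel is bounded, and the backward kernel decays exponentially.

In the norm $\sup_te^{-\Lambda t/T}|w(t)|$, the integral operator has Lipschitz constant $O(1/\Lambda)+O(1/T)$. It is a contraction for a fixed large $\Lambda$ and all large $T$. This norm is equivalent to the supremum norm uniformly in $T$. Differentiating the equation repeatedly therefore bounds each derivative with respect to the data uniformly in $T$.

The same equation gives, for some $a,K>0$,

$$|w_s(t)|\le K(e^{-at}+1/T),\qquad |w_u(t)|\le K(e^{-a(T-t)}+1/T).$$

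In particular, $w_s(T)$ and $w_u(0)$ tend to zero. The variable $z=R(t)^{-1}w_c\in V_c$ satisfies

$$\dot z=b(t)\,g\big(t,\ell(t)z+c(t)(w_s+w_u)\big).$$

Omitting $w_s+w_u$ changes the right side by $O(1/T)$ in $L^1(0,T)$. By the first-order averaging theorem [24], $z(T)$ converges uniformly to the image of $z(0)$ under the composed time-one maps of the $\bar X_j$. The uniform derivative bounds upgrade all these limits to $C^r$. Since $w_c(T)=R(T)z(T)$ and $R(T)\to L$, the claim follows. ∎

### 3. A long periodic orbit

Let $M(k)=\Phi_g^1$ for the linear control $g=k(t)\zeta$, where $k$ is a real trigonometric polynomial of degree at most two.

**Lemma 4.** *For every $\varepsilon>0$ and all sufficiently large primes $q$, there is a $k$ with $|k|<\varepsilon$ such that $M(k)$ has a primitive $q$th root of unity as an eigenvalue.*

*Proof.* The map $M(k)$ is analytic in $k$, and $M(0)$ is induced by $e^{2\pi J}$. The first variation of $M(0)^{-1}M(k)$, compressed to $V_c$, is

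$$\Gamma(k)=\int_0^{2\pi}k(t)\,b(t)\ell(t)\,dt .$$

Let $d\ge4$. By (C), $e^{2\pi i\omega_2}$ is a simple eigenvalue of $M(0)$. The first variation of its logarithm is $\int k(t)\,e(t)^T\rho_2\,dt$. For $k=k_1\cos t+k_2\sin t$ this equals $\pi(k_1,k_2)\rho_2$, which is a real isomorphism $\mathbb R^2\to\mathbb C$ by steerability. The eigenvalue therefore covers a neighborhood of $e^{2\pi i\omega_2}$ as $k$ ranges over a neighborhood of zero. This neighborhood contains a primitive $q$th root of unity for all large primes $q$.

Let $d=3$. Then $M(0)$ is the identity on $V_c$. The two eigenvalues of $M(k)$ near one are those of an analytic $2\times2$ matrix $I+\Gamma(k)+O(|k|^2)$.

Let $v_0$ be the real null vector of $J$. In the basis $(Y(0),v_0)$ we have $b(t)=(p(t),\beta)^T$ and $\ell(t)=(1,\tilde p(t))$. By (A), $\beta$ is a nonzero constant, and $p,\tilde p$ are nonzero pure first harmonics. Thus

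$$b(t)\ell(t)=\begin{pmatrix}p&p\tilde p\\ \beta&\beta\tilde p\end{pmatrix},$$

and $p\tilde p$ has a nonzero second harmonic. A suitable sum $k_0$ of a constant and a second harmonic therefore gives

$$\Gamma(k_0)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

By Lemma 1, the function $k_*(t)=\ell(t)b(t)$ has $\operatorname{tr}\Gamma(k_*)>0$.

For $k=s(k_0+ak_*)$, one eigenvalue is $1+s\,n(s,a)$. Here $n$ is smooth near the origin, $n(0,0)=i$, and $\mathrm{Re}\,n(0,a)=\tfrac a2\operatorname{tr}\Gamma(k_*)$. The implicit function theorem solves $2\,\mathrm{Re}\,n+s|n|^2=0$ for $a=a(s)$. The eigenvalue then has modulus one and argument $s+O(s^2)$, which takes the value $2\pi/q$ for all large $q$. ∎

**Lemma 5.** *Let $q\ge3$ and $k$ be as in Lemma 4, with $|k|<\varepsilon/4$. Let $g$ be any control on $[0,2\pi q]$ of slope below $\varepsilon/4$. On compact sets, $\Phi_g^q$ is a $C^r$ limit of affinely rescaled maps $\Phi_\Psi^q$, where $\Psi$ is $2\pi$-periodic, compactly supported in $\zeta$, and of slope below $\varepsilon$.*

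*Proof.* Let $Z(t)$ be the complex solution for the linear control $k\zeta$ that starts in an eigenvector for the root of unity $\nu$. The function $p(t)=c(t)Z(t)$ is analytic and satisfies $p(t+2\pi)=\nu p(t)$.

This function is not identically zero. Otherwise $Z$ would solve $\dot Z=JZ$. Since $|\nu|=1$, its initial class would lie in the complexification of $V_c$ and be annihilated by all $\ell(t)$. This contradicts Lemma 1.

The solution $w_0=\mathrm{Re}\,Z$ has period $2\pi q$ modulo $\dot Y$. Its $q$ turns give the signals

$$\zeta_j(t)=\mathrm{Re}(\nu^jp(t)),\qquad 0\le t\le2\pi,\quad j=0,\ldots,q-1.$$

If two signals were identical, $p$ would take its values in one real line of $\mathbb C$. This is impossible because $\nu$ is not real. By analyticity, the signals are pairwise distinct except at finitely many times.

Choose a smooth $2\pi$-periodic function $\chi$ with $0\le\chi\le1$. Let it vanish near these times and near $t=0$, and equal one outside a set of small measure.

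Let $\theta(\zeta)$ be a compactly supported cutoff that equals one on a large interval. We can make $(1+|\zeta|)|\theta'|$ arbitrarily small, so multiplication by $\theta$ increases slopes arbitrarily little. Put $u(t,\zeta)=\chi(t)\theta(\zeta)[g(t,\zeta)-k(t)\zeta]$ and

$$\Psi(t,\zeta)=k(t)\zeta\,\theta(\zeta)+\xi\sum_{j=0}^{q-1}u\Big(t+2\pi j,\frac{\zeta-\zeta_j(t)}{\xi}\Big),\qquad 0\le t\le2\pi .$$

This function extends smoothly and periodically. For small $\xi>0$ the summands have disjoint supports, so its slope is below $\varepsilon$.

Substitute $w=w_0(t)+\xi w'$, with $w'(0)$ in the given compact set. During turn $j$ only summand $j$ is active. If $\theta=1$ on a large enough interval and $\xi$ is small, we obtain exactly

$$\dot w'=Jw'+b\,\big[\chi\,g(t,cw')+(1-\chi)\,k\,cw'\big].$$

As the measure of $\{\chi\ne1\}$ tends to zero, the resulting map converges to $\Phi_g^q$ in $C^r$ by Gronwall's inequality. Since $w_0(2\pi q)=w_0(0)$ in $V$, the same rescaling is used at both ends. ∎

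### 4. Return to the autonomous model

**Lemma 6.** *Let $\Psi$ be as in Lemma 5. On compact sets, $\Phi_\Psi^q$ is a $C^r$ limit of affinely rescaled return maps of Eq. (2). The functions $\varphi$ satisfy statement 1 of Theorem 1, and the orbits involved converge to the steady state.*

*Proof.* In polar coordinates on the $h$-plane, define

$$\phi\big((1+\varrho)\,e(\vartheta)\big)=\eta\,\Psi(\vartheta,\varrho/\eta),\qquad \varphi(h)=\delta\,\phi(h/\delta).$$

For small $\eta>0$, the function $\phi$ is smooth and supported in a thin annulus about the unit circle. Its gradient is bounded by the slope of $\Psi$ plus $O(\eta)$. Hence $\varphi$ has the required properties for small $\eta$ and $\delta$.

Put $\mathbf x=\mathbf 1+\delta y$. For fixed $\eta$ and $\delta\to0$, Eq. (2) converges in $C^r$ on compact sets to

$$\dot y=Jy+b\,\phi(Cy).$$

In this equation put $y=Y(t)+\eta w$. The point $Cy=e(t)+\eta Cw$ has $\vartheta=t+O(\eta)$ and $\varrho/\eta=c(t)w+O(\eta)$. The equation for $w$ thus extends smoothly to $\eta=0$, where it is Eq. (A1) with control $\Psi$.

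Let $H$ be the kernel of the second row of $C$. It is complementary to $\dot Y(0)$, so we identify it with $V$ and use the section $Y(0)+\eta H$. At time $2\pi q+\eta s$,

$$\eta^{-1}\big(y-Y(0)\big)=w(2\pi q)+s\dot Y(0)+O(\eta).$$

The implicit function theorem determines $s$ smoothly, also at $\eta=0$, so that this vector lies in $H$. The return map after $q$ turns therefore converges to $\Phi_\Psi^q$ in $C^r$ as $\eta\to0$. We choose $\eta$ first and then $\delta$. ∎

*Proof of Theorem 1.* Lemmas 3 and 4 give a common prime $q$, a control $g$ of slope below $\varepsilon/4$, and a function $k$ with $|k|<\varepsilon/4$. The cross form of $\Phi_g^q$ is within $\kappa/2$ of $(F,0,0)$. By Lemmas 5 and 6, a rescaled return map of Eq. (2) approximates $\Phi_g^q$ arbitrarily well on any compact set.

The derivative $\partial\bar z_u/\partial z_u$ is invertible along the graph of a smooth cross form. By the implicit function theorem, the approximating map therefore has a $C^r$-close cross form.

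The intermediate crossings of the section occur near the points $w_0(2\pi j)$, $0<j<q$. These differ from $w_0(0)$ in $V$, because $\nu$ is a nonreal primitive $q$th root of unity. For small $\xi$, $\eta$ and $\delta$, the map is thus the first return to a small piece of the section around $w_0(0)$. ∎
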